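\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Ferromagnetic Ordering\\[4pt] of Energy Levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract}
Nachtergaele, Spitzer and Starr proved that, for the spin-1/2 XXX and XXZ
ferromagnetic chains, the lowest energy at given total spin is a strictly
decreasing function of the spin. We prove this theorem by exhibiting a trial
state. In the orthogonal basis obtained by adding the spins one at a time, the
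Hamiltonian generates an order preserving dynamics on lattice paths. Take a
lowest eigenvector of spin $S$, and assign to each path the largest absolute
value that the eigenvector takes on the paths below it. This defines a state of
spin $S+1$ with strictly smaller energy. The argument works at a fixed length
and for all positive couplings. It needs neither the Temperley-Lieb diagram
basis nor the Perron-Frobenius theorem.

\section{Introduction}

The Heisenberg ferromagnet on a finite connected graph has the Hamiltonian
$$
H=-\sum_{x\sim y}J_{xy}\,\boldsymbol{S}_x\cdot\boldsymbol{S}_y\,,\qquad J_{xy}>0\,.
$$
Since $H$ commutes with $\mathrm{SU}(2)$, there is a lowest energy $E(S)$ for
each value $S$ of the total spin. Lieb and Mattis \cite{LM} showed that the
corresponding energies of a bipartite antiferromagnet with equal sublattices
increase with $S$. For the ferromagnet, their theorem only locates the ground
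state. Nachtergaele, Spitzer and Starr \cite{NSS} introduced the name
\emph{ferromagnetic ordering of energy levels} for the property that $E(S)$ is
strictly decreasing. It does not hold on every graph \cite{SST}. The main
result of \cite{NSS} is that it holds for the open spin-1/2 chain, and for its
anisotropic version, where total spin refers to the quantum group
$\mathrm{SU}_q(2)$.

\begin{theorem}[{\cite[Theorem 1.4 and Proposition 4.4]{NSS}}]\label{thm:main}
Consider the spin-1/2 ferromagnetic XXZ chain with kink boundary fields, of
length $L\geq2$, with anisotropy $1\leq\Delta<\infty$ and arbitrary positive
couplings. Its lowest energies $\E(L,n)$ at total spin $L/2-n$ satisfy
$$
\E(L,0)<\E(L,1)<\dots<\E(L,\lfloor L/2\rfloor)\,.
$$
\end{theorem}

The proof in \cite{NSS} is an induction on the length, extending an argument of
Koma and Nachtergaele \cite{KN}, and it requires the strict decrease of
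$\E(L,n)$ in $L$. That is obtained from the non-orthogonal arc basis of
Temperley and Lieb \cite{TL}, the diagram rules for the Hamiltonian in this
basis, and a strict Perron-Frobenius comparison of irreducible, non-symmetric
matrices. The same scheme is used for higher spins in \cite{NS}, and it
underlies the recent results of Ferydouni and Nachtergaele \cite{FN} on singlet
projection chains. Nachtergaele, Ng and Starr \cite{NNS} removed the induction
and proved non-strict ordering for a large class of chains, using the dual
canonical basis and, again, Perron-Frobenius theory. For $\Delta=1$, one can
also deduce the theorem from Hakobyan's ordering theorem for $\mathrm{SU}(N)$
antiferromagnets \cite{Hak}, by Schur-Weyl duality and transposition of Young
diagrams. His proof rests on the Perron-Frobenius theorem as well.

Here we compare two neighboring sectors of the same chain directly, by the
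variational principle. The highest weight vectors have an orthogonal basis
labeled by paths, where the height of the path at $x$ is twice the total spin
of the first $x$ sites. Each interaction term resamples one height, in a way
that respects the pointwise order of paths. If $g$ is the absolute value of a
lowest eigenvector in one sector, our trial state in the next sector is
\begin{equation}\label{eq:trial}
G(b)=\max_{a\leq b}\,g(a)\,.
\end{equation}
That $G$ does at least as well as $g$ is the single line \eqref{eq:key} below.
That it does strictly better is seen by evaluating at the highest path.

The ingredients are classical. The path basis is Young's seminormal basis when
$\Delta=1$. For the XXZ chain it is the height representation of Pasquier
\cite{Pas}; see also \cite[Section 4]{KW}. The monotonicity of corner flip
dynamics is a standard tool in the study of mixing times \cite{Wil}, and taking
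a supremum of subsolutions is a familiar device of potential theory. What
appears to be new is their use for the ordering of energy levels, through the
state \eqref{eq:trial}. We derive everything we need about the path basis, and
take for granted only the elementary facts on $\mathrm{SU}_q(2)$ listed at the
start of Section \ref{sec:sym}.

\section{The XXZ Chain with Kink Boundary Fields}

Let $\Hil_L=(\Cx^2)^{\otimes L}$, and let $\ket{\pm}\in\Cx^2$ be the states with
third spin component $\pm1/2$. The Hamiltonian is
$H=\sum_{x=1}^{L-1}J_xh_x$, with $J_x>0$ and
$$
h_x=\tfrac14-S^3_xS^3_{x+1}-\Delta^{-1}(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})
+\tfrac12\sqrt{1-\Delta^{-2}}\,(S^3_x-S^3_{x+1})\,.
$$
Multiplying $H$ by a positive constant does not affect the theorem, so we
assume that $\sum_xJ_x=1$. Write $\Delta=(q+q^{-1})/2$ with $0<q\leq1$. Then
$h_x$ is the orthogonal projection, at the sites $x$ and $x+1$, onto
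$$
\xi=\ket{+-}-q\ket{-+}\,.
$$
We use the $q$-integers $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, with $[0]=0$. They
satisfy $[k]+q^{k+1}=q[k+1]$.

\section{Quantum Group Symmetry and the Path Basis}\label{sec:sym}

On a chain of any length $L$, the generators of $\mathrm{SU}_q(2)$ are
$S^3=\sum_xS^3_x$ and\footnote{In \cite{NSS} the exponents are printed with the
opposite signs. The signs used here are those that match $\xi$.}
$$
S^+=\sum_{x=1}^Lq^{2\sum_{y<x}S^3_y}\,S^+_x\,,\qquad
S^-=\sum_{x=1}^Lq^{-2\sum_{y>x}S^3_y}\,S^-_x\,.
$$
From these definitions, $(S^-)^*=S^+q^{-2S^3-1}$. Let
$$
W_L(k)=\{v\in\Hil_L\,:\,S^+v=0,\ 2S^3v=kv\}
$$
be the space of highest weight vectors of spin $k/2$. The following facts are
standard \cite{Kas,PS}. The generators commute with every $h_x$. The space
$W_L(k)$ is zero for $k<0$. For $k\geq0$, one has $S^+S^-v=[k]v$ on $W_L(k)$,
and the sector of spin $k/2$ is obtained from $W_L(k)$ by applying powers of
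$S^-$. Hence $\E(L,n)$ is the smallest eigenvalue of $H$ on $W_L(L-2n)$.

A spin can be added to $v\in W_L(k)$, $k\geq0$, in two ways:
$$
A_+v=v\otimes\ket{+}\,,\qquad
A_-v=[k]\,v\otimes\ket{-}-q^k\,S^-v\otimes\ket{+}\,.
$$
A \emph{path} is a sequence $a=(a_0,\dots,a_L)$ with $a_0=0$ and steps
$a_x-a_{x-1}=\pm1$. It is \emph{admissible} if all $a_x\geq0$. Let $\Path_n$ be
the set of admissible paths with $n$ down steps, i.e., with $a_L=L-2n$. For
admissible $a$, define $v_a\in\Hil_L$ by starting from $1\in W_0(0)=\Cx$ and
applying $A_+$ or $A_-$ according to the successive steps of $a$. For all other
paths, put $v_a=0$.

\begin{lemma}\label{lem:basis}
The vectors $v_a$, $a\in\Path_n$, form an orthogonal basis of $W_L(L-2n)$.
\end{lemma}

\begin{proof}
This is the usual addition of angular momentum. For $u,v\in\Hil_L$,
\begin{equation}\label{eq:raise}
S^+\big(u\otimes\ket{+}+v\otimes\ket{-}\big)
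=\big(S^+u+q^{2S^3}v\big)\otimes\ket{+}+S^+v\otimes\ket{-}\,,
\end{equation}
so $A_\pm$ maps $W_L(k)$ into $W_{L+1}(k\pm1)$. By the formula for $(S^-)^*$,
the range of $S^-$ is orthogonal to all highest weight vectors. Thus $A_+$ and
$A_-$ have orthogonal ranges. The same formula gives
$\ip{S^-u}{S^-v}=q^{1-k}[k]\ip{u}{v}$ for $u,v\in W_L(k)$, whence
$$
\ip{A_+u}{A_+v}=\ip{u}{v}\,,\qquad \ip{A_-u}{A_-v}=q[k][k+1]\ip{u}{v}\,.
$$
In particular, $A_-$ vanishes exactly when $k=0$.

Now let $\psi=u\otimes\ket{+}+v\otimes\ket{-}\in W_{L+1}(k)$, $k\geq0$. By
\eqref{eq:raise}, $v\in W_L(k+1)$. The highest weight vector $\psi-A_-v/[k+1]$
has the form $u'\otimes\ket{+}$, and so $u'\in W_L(k-1)$. Therefore
$W_{L+1}(k)=A_+W_L(k-1)\oplus A_-W_L(k+1)$, and the lemma follows by iteration.
\end{proof}

\section{Reduction to a Dynamics on Paths}

For a path $a$ and $1\leq x\leq L-1$, let $a^{x,+}$ and $a^{x,-}$ be the highest
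and the lowest path that agree with $a$ away from $x$. Their heights at $x$ are
\begin{equation}\label{eq:flip}
\min(a_{x-1},a_{x+1})+1\qquad\text{and}\qquad\max(a_{x-1},a_{x+1})-1\,,
\end{equation}
respectively. If $a_{x-1}=a_{x+1}$, we say that $a$ has a \emph{corner} at $x$.
Then $a^{x,+}$ has a peak there, and $a^{x,-}$ a valley. Otherwise
$a^{x,\pm}=a$. Put
$$
p_k=\frac{[k]}{[2][k+1]}\,,\qquad k\geq0\,.
$$
Since $[k+1]^2=[k][k+2]+1$ and $[2][k+1]=[k]+[k+2]$, we have
\begin{equation}\label{eq:p}
0=p_0<p_1<p_2<\dots<1\,.
\end{equation}

\begin{lemma}\label{lem:flip}
If $a$ is admissible and $k=a_{x-1}$, then
$$
(1-h_x)\,v_a=p_k\,v_{a^{x,+}}+(1-p_k)\,v_{a^{x,-}}\,.
$$
\end{lemma}

\begin{proof}
The maps $A_\pm$ that add the sites after $x+1$ commute with $h_x$, because
$S^-$ does. So we may assume that $L=x+1$. For any $u\in W_{x-1}(k)$,
\begin{align*}
A_+A_-u&=[k]\,u\otimes\ket{-+}-q^kS^-u\otimes\ket{++}\,,\\
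A_-A_+u&=[k+1]\,u\otimes\ket{+-}-q^{k+1}u\otimes\ket{-+}
          -q^kS^-u\otimes\ket{++}\,.
\end{align*}
Subtracting, we find
\begin{equation}\label{eq:diff}
A_-A_+u-A_+A_-u=[k+1]\,u\otimes\xi\,.
\end{equation}

Suppose that $a$ has a corner at $x$, and let $u$ be the vector of its first
$x-1$ steps. Then $v_{a^{x,+}}=A_-A_+u$ and $v_{a^{x,-}}=A_+A_-u$, also when
$k=0$. By \eqref{eq:diff}, $1-h_x$ takes the same value on these two vectors.
As $h_x\ket{-+}=-\xi/[2]$, this value is
$$
v_{a^{x,-}}+\frac{[k]}{[2]}\,u\otimes\xi
=v_{a^{x,-}}+p_k\,(v_{a^{x,+}}-v_{a^{x,-}})\,.
$$

If $a$ has no corner at $x$, write $h_xv_a=w\otimes\xi$. This is a highest
weight vector, and $S^+(w\otimes\xi)=S^+w\otimes\xi$, so $w$ is one too. By
\eqref{eq:diff} and Lemma \ref{lem:basis}, $h_xv_a$ is a combination of vectors
of paths with a corner at $x$. These are orthogonal to $v_a$. Hence
$\|h_xv_a\|^2=\ip{v_a}{h_xv_a}=0$, as required.
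\end{proof}

For a function $f$ on the set of all paths, and admissible $a$, define
$$
(Tf)(a)=\sum_{x=1}^{L-1}J_x\Big(p_{a_{x-1}}f(a^{x,+})
+(1-p_{a_{x-1}})f(a^{x,-})\Big)\,.
$$
This is an average of values of $f$ on paths with the same endpoint as $a$. To
$\psi\in\Hil_L$ we associate the function $\hat\psi(a)=\ip{v_a}{\psi}$. Since
$H$ is self-adjoint, Lemma \ref{lem:flip} gives
\begin{equation}\label{eq:T}
\ip{v_a}{(1-H)\psi}=(T\hat\psi)(a)\qquad\text{for all admissible }a\,.
\end{equation}

\section{Monotonicity of the Energy in the Total Spin}

We write $a\leq b$ if $a_x\leq b_x$ for all $x$. The two paths need not have the
same endpoint. The proof of the theorem uses one more fact, that $T$ preserves
increasing functions. This is Lemma \ref{lem:mono}, at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $1\leq n\leq L/2$. Let $\psi\in W_L(L-2n)$ be an eigenvector of $H$ with
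eigenvalue $\E(L,n)$, and put
$$
\lambda=1-\E(L,n)\,,\qquad g=|\hat\psi|\,,\qquad G(b)=\max_{a\leq b}g(a)\,.
$$
The function $g$ vanishes outside $\Path_n$, and its maximum $M$ is positive. By
\eqref{eq:T} and the triangle inequality, $\lambda g\leq Tg$ on $\Path_n$. The
function $G$ is increasing, satisfies $G\geq g$, and vanishes on inadmissible
paths.

\smallskip
\emph{Step 1: $\lambda G\leq TG$ on $\Path_{n-1}$.} Let $b\in\Path_{n-1}$. If
$G(b)=0$, there is nothing to prove. Otherwise $G(b)=g(a)$ for some
$a\in\Path_n$ with $a\leq b$, and by Lemma \ref{lem:mono},
\begin{equation}\label{eq:key}
\lambda G(b)=\lambda g(a)\leq(Tg)(a)\leq(TG)(a)\leq(TG)(b)\,.
\end{equation}

\emph{Step 2: the inequality is strict at the highest path.} First,
$\lambda<1$. Indeed, let $a$ be minimal among the paths with $g(a)=M$. It starts
upward and has a down step, so it has a peak at some $x$. Then $g(a^{x,-})<M$,
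and this value has positive weight in $(Tg)(a)$. Hence
$\lambda M\leq(Tg)(a)<M$.

Let $t$ be the highest path in $\Path_{n-1}$, which makes $L-n+1$ up steps and
then $n-1$ down steps. Its only corner, absent if $n=1$, is the peak at
$x=L-n+1$. Lowering this peak gives the height $L-n-1$, and no path in $\Path_n$
is higher than that at $x$. So $t$ and all the paths $t^{y,\pm}$ lie above every
path in $\Path_n$, and $G$ equals $M$ on each of them. Thus
$$
(TG)(t)=G(t)=M>\lambda G(t)\,.
$$

\emph{Step 3: the trial state.} Let
$$
\Psi=\sum_{b\in\Path_{n-1}}\frac{G(b)}{\|v_b\|^2}\,v_b\ \in\ W_L(L-2n+2)\,.
$$
By orthogonality, $\hat\Psi=G$ on all paths ending at $L-2n+2$. Using
\eqref{eq:T} and the first two steps, we obtain
$$
\ip{\Psi}{(1-H)\Psi}=\sum_{b\in\Path_{n-1}}\frac{G(b)\,(TG)(b)}{\|v_b\|^2}
>\lambda\sum_{b\in\Path_{n-1}}\frac{G(b)^2}{\|v_b\|^2}=\lambda\|\Psi\|^2\,.
$$
By the variational principle, $\E(L,n-1)<1-\lambda=\E(L,n)$.
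\end{proof}

\begin{lemma}\label{lem:mono}
If $f$ is an increasing function on paths and $a\leq b$ are admissible, then
$(Tf)(a)\leq(Tf)(b)$.
\end{lemma}

\begin{proof}
Fix $x$, and let $p=p_{a_{x-1}}$ and $p'=p_{b_{x-1}}$. By \eqref{eq:flip},
$a^{x,\pm}\leq b^{x,\pm}$, and by \eqref{eq:p}, $p\leq p'$. Therefore
\begin{align*}
pf(a^{x,+})+(1-p)f(a^{x,-})&\leq pf(b^{x,+})+(1-p)f(b^{x,-})\\
&\leq p'f(b^{x,+})+(1-p')f(b^{x,-})\,.
\end{align*}
Multiply by $J_x$ and sum over $x$.
\end{proof}

\section{Conclusion}

We have proved strict ferromagnetic ordering for the open spin-1/2 XXX and XXZ
chains, with arbitrary positive couplings, by turning a lowest eigenvector of
one sector into a better state in the next. The proof also suggests a reason for
the ordering. The operator $T$ describes a random interface that is killed when
it reaches height $-1$, and $1-\E(L,n)$ is the decay factor per step of its
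survival probability. Raising the total spin lifts the right end of the
interface, which helps it to survive.

The restriction $\Delta<\infty$, which is also made in
\cite[Proposition 4.4]{NSS}, is necessary. As $q\to0$, all $p_k$ tend to zero,
and the matrix of $H$ in the path basis becomes triangular. For equal couplings
$J$, its diagonal entries are $J$ times the number of peaks, so
$\E(L,n)\to J$ for every $n\geq1$. Finally, our argument relies on the linear
order of the sites, and we have not addressed the separate result of \cite{NSS}
on the first excited state on trees.

\end{document}
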